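\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\I}{\mathcal I}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Lg}{\mathcal L}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Coherency above the symmetric group]{Coherency for monoids containing an infinite symmetric group}
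\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monoid, Coherency, Transformation monoid, Partition monoid, Inverse monoid, Cancellative monoid}
\subjclass[2020]{20M30, 20M18, 20M20}

\begin{abstract}
Among the monoids of partial transformations of an infinite set that contain the symmetric group, we determine all those that are right coherent and all those that are left coherent. We also determine which regular monoids of partitions containing the symmetric group embed into a left or right coherent monoid. On the way we show that an inverse monoid embeds into a right coherent monoid only if it is itself coherent, that every right cancellative monoid embeds into a right coherent monoid, and that some monoid with a single idempotent and trivial subgroups embeds into no left or right coherent monoid. This answers a question of Brookes, Gould and Ru\v{s}kuc.
\end{abstract}

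\maketitle

\section{Introduction}

A monoid $S$ is called \emph{right coherent} when finite presentability of right $S$-acts is inherited by finitely generated subacts. \emph{Left coherency} is the dual property, and $S$ is \emph{coherent} if it has both. Groups \cite{G92} and free monoids \cite{GHR} are coherent, and a regular monoid whose right ideals are all finitely generated is right coherent \cite{DGHRZ}. Free inverse monoids of rank at least $2$ are coherent on neither side \cite{GH}.

Let $X$ be an infinite set. Brookes, Gould and Ru\v{s}kuc \cite{BGR} proved that the full and partial transformation monoids $\T_X$ and $\PT_X$, the symmetric inverse monoid $\I_X$ and the partition monoid $\Pa_X$ are neither left nor right coherent, although they are weakly coherent on both sides. The common group of units of these monoids is the symmetric group $\Sy_X$, which is coherent. Our aim is to find exactly where coherency is lost between these extremes. There are at least $2^{2^{\aleph_0}}$ monoids between $\Sy_X$ and $\T_X$ alone \cite{Pin}, but the answer has a short statement. It combines Theorems \ref{thm:leftpos}, \ref{thm:rightpos}, \ref{thm:rightneg}, \ref{thm:leftneg} and \ref{thm:part}.

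\begin{mainthm}
Let $X$ be an infinite set, and let $M$ be a monoid containing $\Sy_X$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item If $M\leq\PT_X$, then $M$ is right coherent if and only if each of its elements of infinite rank is an injective full transformation. When this fails, $M$ embeds into no right coherent monoid.
\item If $M\leq \PT_X$, then $M$ is left coherent if and only if each of its elements $\alpha$ of infinite rank is a surjection whose fibres all have the same size $\kappa$, where either $\kappa=1$, or $\kappa$ is infinite and $X\setminus\dom\alpha$ is empty or has size at least $\kappa$.
\item If $M\leq\Pa_X$ is regular, then $M$ embeds into a coherent monoid provided that each of its elements of infinite rank is a permutation. Otherwise $M$ embeds into no left or right coherent monoid.
\end{enumerate}
\end{mainthm}

The non-coherency theorem of \cite{BGR} is the special case $M\in\{\T_X,\PT_X,\I_X,\Pa_X\}$. By (i) and (ii), a monoid between $\Sy_X$ and $\PT_X$ is coherent precisely when all its non-units have finite rank. The monoid of injections of $X$ is right but not left coherent, and the monoid of surjections is neither.

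Call a semigroup \emph{right forbidden} if it is not isomorphic to a subsemigroup of any right coherent monoid, and define \emph{left forbidden} dually. The method of \cite{BGR} is to find one inverse monoid $P$ that is forbidden on both sides. Since $P$ has infinitely many idempotents and an infinite subgroup, the authors ask whether the method can be adapted to monoids with one idempotent or with trivial subgroups, and especially to cancellative monoids. Gould and Johnson \cite{GJ} have since found configurations that obstruct coherency and need no infinite subgroup. These come with hypotheses on the ambient monoid, such as being a subsemigroup of an Ehresmann monoid. For forbidden subsemigroups, where the ambient monoid is arbitrary, we prove the following (Corollary \ref{cor:PK} and Theorems \ref{thm:inverse} and \ref{thm:canc}).

\begin{thm*}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
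\item There is a finitely generated monoid with one idempotent and trivial subgroups that is both left and right forbidden.
\item An inverse monoid is left or right forbidden if and only if it is not coherent.
\item No right cancellative monoid is right forbidden, and no left cancellative monoid is left forbidden.
\end{enumerate}
\end{thm*}

So the method does extend to the first two classes, it works with any non-coherent inverse monoid in place of $P$, and it cannot be applied to any cancellative monoid.

Section \ref{sec:prelim} fixes notation. The positive halves of parts (i) and (ii) of the main theorem are proved in Section \ref{sec:pos}. Section \ref{sec:forb} deals with forbidden subsemigroups, and gives a criterion that is used for the negative halves in Section \ref{sec:neg}. Partition monoids are treated in Section \ref{sec:part}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Acts and congruences}
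Our reference for acts is \cite{KKM}. Let $S$ be a monoid and $H$ a symmetric set of pairs from a right $S$-act. A pair $(u,v)$ lies in the congruence $\langle H\rangle$ generated by $H$ if and only if $u=v$ or there is an \emph{$H$-sequence}
\[
u=c_1t_1,\quad d_1t_1=c_2t_2,\quad\dots,\quad d_mt_m=v\qquad\big((c_i,d_i)\in H,\ t_i\in S\big).
\]
A quotient of a finitely presented act by a finitely generated congruence is finitely presented. A morphism from a finitely generated act onto a finitely presented act has finitely generated kernel.

\subsection{Coherency}\label{ss:coh}
For $a\in S$ and a right congruence $\rho$ put $r(a\rho)=\{(u,v)\mid au\,\rho\,av\}$, so that $(a\rho)S\cong S/r(a\rho)$. When $\rho$ is equality we write $r(a)$. The left annihilators $l(a\lambda)$ and $l(a)$ are defined dually. If $aba=a$ then $r(a)$ is generated by $(1,ba)$ and $l(a)$ by $(1,ab)$. We use the following results from \cite[Corollaries 3.3, 3.4]{G92}, and their duals.
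\begin{itemize}[leftmargin=6mm]
\item $S$ is right coherent if and only if $r(a\rho)$ and $(a\rho)S\cap(b\rho)S$ are finitely generated for all $a,b\in S$ and all finitely generated right congruences $\rho$.
\item If all $r(a)$ and all $aS\cap bS$ are finitely generated, then $S$ is \emph{weakly right coherent}: its finitely generated right ideals are finitely presented.
\end{itemize}

\subsection{Transformations}\label{ss:tran}
Throughout, $X$ is infinite, $G=\Sy_X$, and maps act on the right. Put $X^+=X\cup\{\infty\}$. For $\alpha\in\PT_X$ we set $x\alpha=\infty$ when $x\in X^+\setminus\dom\alpha$, and define
\[
\ker\alpha=\{(x,y)\in X\times X\mid x\alpha=y\alpha\},\qquad x\alpha^{-1}=\{y\in X\mid y\alpha=x\}\quad(x\in X^+).
\]
The \emph{fibres} of $\alpha$ are the sets $x\alpha^{-1}$ with $x\in X$. Its \emph{rank} is $|\im\alpha|$ and its \emph{defect} is $|X\setminus\im\alpha|$. A bijection between subsets of $X$ whose complements have equal size extends to a permutation. This gives three facts that we use freely.
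\begin{itemize}[leftmargin=6mm]
\item $\beta\in G\alpha$ if and only if $|x\alpha^{-1}|=|x\beta^{-1}|$ for all $x\in X^+$.
\item $\beta\in\alpha G$ if $\alpha$ and $\beta$ have the same domain, kernel and defect.
\item If $f$ has finite rank, some $\pi\in G$ sends each $x\in\im f$ to a prescribed point of $xf^{-1}$, and then $f\pi f=f$.
\end{itemize}

We say that $\alpha$ has \emph{type} $(\kappa,\delta)=(\kappa_\alpha,\delta_\alpha)$ if all its fibres have size $\kappa\geq1$ and $|X\setminus\dom\alpha|=\delta$. The maps of this type form the set $G\alpha$. If $\alpha$ and $\beta$ have types, then
\begin{equation}\label{eq:type}
\alpha\beta\ \text{ has type }\ (\kappa_\alpha\kappa_\beta,\ \delta_\alpha+\kappa_\alpha\delta_\beta).
\end{equation}
A map of type $(\kappa,\delta)$ is \emph{balanced} if $\kappa=1$, or if $\kappa$ is infinite and either $\delta=0$ or $\delta\geq\kappa$. This is the condition in part (ii) of the main theorem.

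\subsection{Partitions}\label{ss:part}
The monoid $\Pa_X$ consists of the partitions of $X\cup X'$, where $X'$ is a disjoint copy of $X$. To form $\alpha\beta$, identify the lower row $X'$ of $\alpha$ with the upper row $X$ of $\beta$, take connected components, and delete the middle row. A \emph{transversal} is a block meeting both rows, and the \emph{rank} is the number of transversals. The equivalences induced on the upper and lower rows, both regarded as equivalences on $X$, are $\ker\alpha$ and $\coker\alpha$. The group of units is $G$, and interchanging the rows is an anti-automorphism. We have $\alpha\in\beta\Pa_X$ if and only if $\ker\beta\subseteq\ker\alpha$ and every block of $\beta$ contained in $X$ is a block of $\alpha$; the dual statement describes $\Pa_X\beta$. See \cite[Section 2]{BGR} for these facts.

\subsection{Cardinals}\label{ss:card}
If $\mu$ is infinite, then any family of at most $\mu$ sets of size $\mu$ has pairwise disjoint subsets of size $\mu$, one in each member. They are chosen point by point in a recursion of length $\mu$.

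If $D$ is an additive monoid of cardinals and $E\subseteq D$, then
\begin{equation}\label{eq:card}
E\subseteq D+E_0\quad\text{for some finite }E_0\subseteq E.
\end{equation}
Indeed, put into $E_0$ the least infinite member of $E$, and the least finite member of $E$ in each residue class modulo a fixed positive integer in $D$, whenever these exist. If $D$ has no positive integer, the only possible finite member is $0$.

\section{Coherent monoids of transformations}\label{sec:pos}

Both positive results come from the next lemma. Its proof adapts the use of $\rho$-closures of right ideals in \cite[Theorem 3.2]{DGHRZ} to monoids that need not be regular.

\begin{lemma}\label{lem:NF}
Let a monoid $M$ be the disjoint union of a submonoid $N$ and a possibly empty ideal $F$. Then $M$ is right coherent provided that the following hold:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=12mm]
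\item $r(a)$ is finitely generated for all $a\in M$;
\item for $f\in F$, all subacts of $fM$ and all congruences on $fM$ are finitely generated;
\item $F\subseteq aM$ for all $a\in N$;
\item all right ideals of $N$ are finitely generated, and $aN\cap bN\neq\varnothing$ for all $a,b\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C3) and (C4), every right ideal of $M$ that meets $N$ is finitely generated. Let $\rho=\langle H\rangle$ with $H$ finite and symmetric, and let $a,b\in M$. If $a\in F$, then $(a\rho)M\cap(b\rho)M$ is the image of a subact of $aM$, and similarly if $b\in F$. If $a,b\in N$, it is the image of a right ideal containing $aN\cap bN$. In every case it is finitely generated. Taking $\rho$ to be equality and using (C1), we see that $M$ is weakly right coherent.

It remains to show that $(a\rho)M$ is finitely presented. For $a\in F$ this follows from (C1) and (C2), since $(a\rho)M$ is a quotient of $aM$. Let $a\in N$, and let $J$ be the union of the $\rho$-classes that meet $aM$. This right ideal meets $N$, so it is finitely generated and hence finitely presented. Moreover $(a\rho)M\cong J/\rho|_J$.

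For $(c,d)\in H$ consider the right ideal $J_c=\{t\mid ct\in J\}$. It meets $N$, by (C3) if $c\in F$ and by (C4) if $c\in N$. So it has a finite generating set $T_c$. An $H$-sequence that starts in $J$ stays in $J$. Hence $\rho|_J$ is generated by the finitely many pairs $(ct,dt)$ with $(c,d)\in H$ and $t\in T_c$.
\end{proof}

For the rest of this section $G\leq M\leq\PT_X$, the ideal $F$ consists of the elements of $M$ of finite rank, and $N=M\setminus F$.

\begin{lemma}\label{lem:F}
For $f\in F$ the annihilators $r(f)$ and $l(f)$ are finitely generated. Condition \textup{(C2)} and its dual both hold.
\end{lemma}

\begin{proof}
The first assertion holds because $f$ is regular in $M$.

An element $fu$ is determined by the values of $u$ on the finite set $\im f$. Since $G$ has finitely many orbits on each finite power of $X^+$, it has finitely many orbits on $fM$ and on $fM\times fM$. This proves (C2).

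If $c,d\in F$ and $\im d\subseteq\im c$, then $d=d\pi c\in Mc$ for some $\pi\in G$. So $Mf$ has only finitely many subacts, and they are finitely generated.

Now let $\lambda$ be a congruence on $Mf$. Call a pair $(c,d)$ from $Mf$ \emph{comparable} if $d=c\varphi$ for some partial map $\varphi$ from $\im c$ to $\im f$. There are finitely many possibilities for $(\im c,\varphi)$, and two comparable pairs with the same data are left multiples of each other. So the congruence $\lambda'$ generated by the comparable pairs in $\lambda$ is finitely generated. We prove that every $(c,d)\in\lambda$ lies in $\lambda'$, by induction on $\rank c+\rank d$.

Suppose that $(c,d)$ is not comparable. Then there are $x,y\in X^+$ with $xc=yc$ and $xd\neq yd$, and we may assume that $xd\neq\infty$. It suffices to find a comparable pair $(d,d')\in\lambda$ with $\rank d'<\rank d$. Choose $\pi\in G$ with $d\pi d=d$ such that $xd\pi=x$, and also $yd\pi=y$ if $yd\neq\infty$. Then $d=d\pi d\ \lambda\ d\pi c$. If $yd\neq\infty$ or $y=\infty$, we may take $d'=d\pi c$. Otherwise $y\in X\setminus\dom d$. Let $\pi'\in G$ agree with $\pi$ on $\im d$, except that $xd\pi'=y$. Then $d\pi c=d\pi'c\ \lambda\ d\pi'd$, and we take $d'=d\pi'd$.
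\end{proof}

In the next two lemmas all elements of $N$ are balanced. They are then surjective, so $N$ is a submonoid. We put $D=\{\delta_u\mid u\in N,\ \kappa_u=1\}$, which is an additive monoid by \eqref{eq:type}.

\begin{lemma}\label{lem:ideals}
If all elements of $N$ are balanced, then the dual of \textup{(C4)} holds.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in N$ we have $\beta\in N\alpha$ as soon as $\beta$ has the same type as some $u\alpha$ with $u\in N$. Divide a left ideal of $N$ into three parts according to type. By \eqref{eq:card}, the elements with $\kappa=1$ are left multiples of finitely many of them. The other two parts consist of the elements with $\kappa$ infinite and $\delta=0$, and those with $\kappa$ infinite and $\delta\geq\kappa$. If $\alpha,\beta$ lie in the same one of these two parts, with $\kappa_\alpha\leq\kappa_\beta$ and $\delta_\alpha\leq\delta_\beta$, then $\beta\alpha$ has the type of $\beta$. A set of pairs of cardinals has finitely many minimal elements in the product order, and every member lies above one of them. So the left ideal is finitely generated.

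Let $a,b\in N$. If $\kappa_a=\kappa_b=1$, then $ba$ and $ab$ have the same type. Otherwise $c=ab$ is balanced with $\kappa_c$ infinite, and its type dominates those of $a$ and $b$ in both coordinates. Then $ca$ and $cb$ both have the type of $c$. In either case $Na\cap Nb\neq\varnothing$.
\end{proof}

Case 3 of the next proof joins two maps through auxiliary maps in general position. Arguments of this kind are used for universal one-sided congruences on Baer--Levi and related semigroups in \cite{EGMQR,Mil}.

\begin{lemma}\label{lem:ann}
If all elements of $N$ are balanced, then $l(\alpha)$ is finitely generated for every $\alpha\in N$.
\end{lemma}

\begin{proof}
Let $\alpha$ have type $(\kappa,\delta)$, and put $A=\dom\alpha$ and $B=X\setminus A$. Note that $\kappa^2=\kappa$ and $\kappa\delta=\delta$. The set
\[
\Omega=\{(x,y)\in A\times A\mid x\alpha=y\alpha\}\ \sqcup\ (B\times\kappa\times\{1,2\})
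\]
has size $|X|$. Define partial maps $p,q$ from $\Omega$ to $X$ by
\[
(x,y)p=x,\quad (x,y)q=y,\quad (x,k,1)p=x,\quad (x,k,2)q=x,
\]
leaving them undefined elsewhere. Identify $\Omega$ with $X$. Then $p$ and $q$ have type $(\kappa,\delta)$, so they lie in $M$, and $p\alpha=q\alpha$. If $\delta$ is zero or infinite, then $p\alpha$ has the type of $\alpha$, and we choose the identification so that $p\alpha=\alpha$.

Let $\sigma\subseteq l(\alpha)$ be the left congruence generated by $(p,q)$, by $(1,p)$ if $\delta$ is zero or infinite, and by finitely many further pairs to be chosen in Case 2.

Suppose that $u,v\in\PT_X$ satisfy $u\alpha=v\alpha$ and $Bu^{-1}\cap Bv^{-1}=\varnothing$. For any choice of elements $k_x\in\kappa$, the rule
\begin{equation}\label{eq:t}
xt=\begin{cases}(xu,xv)&\text{if }xu\in A,\\ (xu,k_x,1)&\text{if }xu\in B,\\ (xv,k_x,2)&\text{if }xv\in B,\\ \infty&\text{otherwise}\end{cases}
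\end{equation}
defines a map $t$ with $tp=u$ and $tq=v$. If $t\in M$, it follows that $u,v\in M$ and $u\,\sigma\,v$.

Now let $(u,v)\in l(\alpha)$ and $\beta=u\alpha=v\alpha$. Either $u,v\in F$, or $u,v\in N$. In the latter case let $(\mu,\varepsilon)$ be the type of $\beta$.

\step{Case 1: $u,v\in F$.} Choose $\pi\in G$ sending each $x\in\im\beta$ into $x\alpha^{-1}$, and put $w=\beta\pi$. Then $w\alpha=\beta$ and $Bw^{-1}=\varnothing$. Apply \eqref{eq:t} to $(u,w)$ with $k_x$ constant. The resulting $t$ has the same domain and kernel as $u$, so $t\in uG$. Thus $u\,\sigma\,w$, and likewise $v\,\sigma\,w$.

\step{Case 2: $u,v\in N$, $0<\delta<\aleph_0$ and $\mu=1$.} Here the inverses $\bar u,\bar v$ of $u,v$ are injective full transformations that agree on $A$, and $\bar u$ has defect $\delta_u\in D$. There are finitely many possibilities for the \emph{pattern} $\theta=\{(x,y)\in B\times B\mid x\bar u=y\bar v\}$. By \eqref{eq:card} we can choose finitely many pairs $(u_0,v_0)$ falling under this case, such that every $(u,v)$ in this case has the same pattern as one of them and satisfies $\delta_u=d+\delta_{u_0}$ for some $d\in D$. We include these pairs among the generators of $\sigma$.

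As the patterns agree, $x\bar u_0\mapsto x\bar u$, $x\bar v_0\mapsto x\bar v$ is a well-defined bijection from $\im\bar u_0\cup\im\bar v_0$ to $\im\bar u\cup\im\bar v$. Let $c_0$ and $c$ be the sizes of the complements of these sets, and let $j=\delta-|\theta|$. Then $c_0+j=\delta_{u_0}$ and $c+j=\delta_u$. Since $j$ is finite, $c=d+c_0$. So the bijection extends to an injective full transformation of defect $d$. Its inverse $t$ has type $(1,d)$ and therefore lies in $N$, and $(u,v)=(tu_0,tv_0)\in\sigma$.

\step{Case 3: $u,v\in N$, and Case 2 does not apply.} We may assume that $u$ and $v$ have type $(\mu,\varepsilon)$. Indeed, if $\delta$ is zero or infinite, we replace them by $up$ and $vp$. If $0<\delta<\aleph_0$, then $\kappa=1$ and $\kappa_u=\mu$ is infinite. As $\alpha u$ is balanced of type $(\mu,\delta+\delta_u)$, we get $\delta_u\geq\mu$, so $\varepsilon=\delta_u+\mu\delta=\delta_u$ already; the same goes for $v$. Note that $\mu\kappa=\mu$, and that if $\delta\neq0$ then $\varepsilon\geq\mu\delta\geq\aleph_0$.

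Call a pair $(u',v')$ of partial maps with $u'\alpha=v'\alpha=\beta$ \emph{independent} if
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=12mm]
\item $|xu'^{-1}\cap yv'^{-1}|=\mu$ whenever $x,y\in A$ and $x\alpha=y\alpha$;
\item the sets $xu'^{-1}$ and $xv'^{-1}$ ($x\in B$) are pairwise disjoint and of size $\mu$, and exactly $\varepsilon$ points lie outside $\dom u'\cup\dom v'$.
\end{enumerate}
For such a pair the $k_x$ in \eqref{eq:t} can be chosen so that $t$ has type $(\mu,\varepsilon)$. Then $t\in G\beta\subseteq M$, and $u'\,\sigma\,v'$. So it suffices to construct $w_1,w_2$ such that $(u,w_1)$, $(w_1,w_2)$ and $(w_2,v)$ are independent.

We first define $w_1,w_2$ on $\dom\beta$. If $\kappa=1$, then $u$ and $v$ agree there, and we let $w_1,w_2$ agree with them. If $\kappa$ is infinite, consider each $z\in X$ in turn. By \ref{ss:card} there are pairwise disjoint sets of size $\mu$, one inside each of the fibres $xu^{-1}$ and $xv^{-1}$ with $x\in z\alpha^{-1}$. Let $(w_1,w_2)$ map $z\beta^{-1}$ to $z\alpha^{-1}\times z\alpha^{-1}$, taking every value $\mu$ times on each of these sets. This secures (I1) for all three pairs.

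If $\delta=0$, leave $w_1,w_2$ undefined off $\dom\beta$. Otherwise choose disjoint sets $U\subseteq X\setminus\dom u$ and $V\subseteq X\setminus\dom v$ of size $\varepsilon$. Let $w_1$ map a subset of $U$ onto $B$ with fibres of size $\mu$, leaving $\varepsilon$ points of $U$ unused, and let $w_1$ be undefined on the rest of $X\setminus\dom\beta$. Define $w_2$ in the same way using $V$. This secures (I2).
\end{proof}

\begin{thm}\label{thm:leftpos}
Let $\Sy_X\leq M\leq\PT_X$. If every element of $M$ of infinite rank is balanced, then $M$ is left coherent.
\end{thm}

\begin{proof}
If $f\in F$ and $\alpha\in N$, then $f=f\pi\alpha$ for some $\pi\in G$, as $\alpha$ is surjective. This is the dual of (C3). Lemmas \ref{lem:F}--\ref{lem:ann} supply the other hypotheses of the dual of Lemma \ref{lem:NF}.
\end{proof}

\begin{thm}\label{thm:rightpos}
Let $\Sy_X\leq M\leq\PT_X$. If every element of $M$ of infinite rank is an injective full transformation, then $M$ is right coherent.
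\end{thm}

\begin{proof}
The inverses of the elements of $N$ form a monoid of balanced maps that contains $G$ and is anti-isomorphic to $N$. By Lemmas \ref{lem:ideals} and \ref{lem:ann}, condition (C4) holds, and the right annihilators of the monoid $N$ are finitely generated. By Lemma \ref{lem:F} it remains to check (C3) and (C1) for $\alpha\in N$. Put $A=\im\alpha$ and $B=X\setminus A$.

Given $f\in F$, choose $o\in X^+$ with $|of^{-1}|=|X|$. The map $u$ that satisfies $\alpha u=f$ and sends $B$ to $o$ lies in $Gf$. This proves (C3).

A pair $(u,v)$ lies in $r(\alpha)$ if and only if $u$ and $v$ agree on $A$, and then both lie in $N$ or both in $F$. The pairs from $N$ are generated by finitely many of them. For the others, choose injective full transformations $p,q$ that agree on $A$ and satisfy $X=Ap\sqcup Bp\sqcup Bq$. They have the same defect as $\alpha$, so they lie in $N$, and $(p,q)\in r(\alpha)$.

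Let $u,v\in F$ agree on $A$. Choose $o\in X^+$ with $|A\cap ou^{-1}|=|X|$, and let $w$ agree with $u$ on $A$ and send $B$ to $o$. There is a unique $t\in\PT_X$ with $pt=u$ and $qt=w$. We have $|ot^{-1}|=|X|$, and $xt^{-1}=(xu^{-1})p$ for all other $x\in X^+$. Hence $t\in Gu\subseteq M$, and $(u,w)\in\langle(p,q)\rangle$. The same argument applies to $(v,w)$, so $(u,v)\in\langle(p,q)\rangle$.
\end{proof}

\section{Forbidden subsemigroups}\label{sec:forb}

The obstruction in \cite{BGR} is an annihilator $r(a\rho)$ with $\rho=\langle(1,g)\rangle$. We keep this congruence, but work with the other condition of \ref{ss:coh}, the one on intersections. No idempotents or units are then needed.

For $x,y$ in a monoid $M$ write $x\preceq y$ if $sy=ty$ implies $sx=tx$ for all $s,t\in M$. This is the preorder underlying the relation $\R^*$, and it is compatible with left multiplication. If $M$ is a subsemigroup of $S$ and $x\in yS$, then $x\preceq y$. If $y$ is regular in $M$, then $x\preceq y$ is equivalent to $x\in yM$.

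\begin{prop}\label{prop:crit}
Let $M$ be a monoid and $g,a,b\in M$. Suppose that for infinitely many $n\in\N$ there is $z_n\in M$ such that, for all $k,l\geq0$,
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=12mm]
\item $z_n\in aM$ and $g^nz_n\in bM$;
\item $g^kz_n\preceq g^la$ implies $k=l$;
\item $g^kz_n\preceq g^lb$ implies $k=l+n$.
\end{enumerate}
Then $M$ is right forbidden.
\end{prop}

\begin{proof}
Let $M$ be a subsemigroup of a right coherent monoid $S$, and let $\rho=\langle(1_S,g)\rangle$. By \cite[Lemma 3.1]{BGR}, $x\,\rho\,y$ if and only if $g^kx=g^ly$ for some $k,l\geq0$. So $(a\rho)S\cap(b\rho)S$ is generated by finitely many classes $(au_i)\rho$, where $g^{p_i}au_i=g^{q_i}bv_i$ with $u_i,v_i\in S$.

By (F1) each $z_n\rho$ lies in this intersection. Hence $g^kz_n=g^lau_it$ for some $k,l,i$ and some $t\in S$, and (F2) gives $k=l$. Also $g^{k+p_i}z_n=g^{l+q_i}bv_it$, so (F3) gives $n=p_i-q_i$. This allows only finitely many $n$, a contradiction.
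\end{proof}

When $g$ is a unit, (F2) and (F3) say that for $j\in\Z$ the relation $g^jz_n\preceq a$ implies $j=0$, and $g^jz_n\preceq b$ implies $j=n$.

Let $P$ be the inverse monoid of pairs $(A,k)$, with $A\subseteq\Z$ finite and $k\in\Z$, under the product $(A,k)(B,l)=(A\cup(k+B),k+l)$. It is generated by $g=(\varnothing,1)$, $g^{-1}$ and $e=(\{0\},0)$. Let $K$ be the submonoid of $P\times(\N_0,+)$ generated by $(g,1)$, $(g^{-1},1)$, $(e,1)$ and $(1_P,1)$. Only the identity of $K$ has second coordinate $0$, so $K$ has one idempotent and trivial subgroups. The monoid $P$ is the one used in \cite{BGR}, and the assertion about $P$ below is \cite[Corollary 4.4]{BGR}.

\begin{cor}\label{cor:PK}
The monoids $P$ and $K$ are left and right forbidden.
\end{cor}

\begin{proof}
Inversion induces anti-automorphisms of $P$ and $K$, so one side suffices. In $P$ we have $(A,k)\preceq(B,l)$ if and only if $B\subseteq A$. Put
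\[
a=(\{0,1\},0),\qquad b=(\{0,2\},0),\qquad z_n=(\{-n,2-n,0,1\},0)\quad(n\geq5).
\]
Then $g^jz_n\preceq a$ exactly when $j=0$, and $g^jz_n\preceq b$ exactly when $j=n$. So (F1)--(F3) hold.

For each $x\in P$ we have $(x,k)\in K$ for all large $k$. It follows that $(x,k)\preceq(y,l)$ in $K$ implies $x\preceq y$ in $P$. Fix $r$ with $(a,r),(b,r)\in K$. The elements $(g,1)$, $(a,r)$, $(b,r)$ and $(z_n,s_n)$ then satisfy (F2) and (F3), and they satisfy (F1) once $s_n$ is large enough.
\end{proof}

Right coherency is known to pass to retracts \cite{GH} and to monoid $\mathcal J$-classes \cite{DGHRZ}. We show that it passes to all inverse subsemigroups that have an identity. The argument imitates the descent of coherency along faithfully flat ring extensions (see \cite{Glaz}). It relies on the theorem of Bulman-Fleming and McDowell \cite{BFM} that every left or right act over an inverse monoid is \emph{flat}, meaning that tensoring with it preserves injective morphisms.

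\begin{thm}\label{thm:inverse}
An inverse monoid that is a subsemigroup of a left or right coherent monoid is coherent.
\end{thm}

\begin{proof}
Let $T$ be an inverse monoid with identity $e$. As $T$ is anti-isomorphic to itself, it suffices to assume that $T$ is a subsemigroup of a right coherent monoid $S$, and to prove that $T$ is right coherent.

Regard $eS$ as a left $T$-act and a right $S$-act, and for a right $T$-act $A$ put $A^S=A\otimes_TeS$. Flatness of $eS$ shows that if $B$ is a subact of $A$, then $B^S$ embeds into $A^S$. Flatness of $A$, applied to the inclusion $T\subseteq eS$, shows that the map $A\to A^S$, $x\mapsto x\otimes e$, is injective.

If $W$ is a finitely generated free right $T$-act, then $W^S$ is a finite disjoint union of copies of $eS\cong S/r(e)$, and so is finitely presented. Tensoring preserves coequalisers. Hence for a congruence $\sigma=\langle H\rangle$ on $W$ we have $(W/\sigma)^S\cong W^S/\sigma^S$, where $\sigma^S$ is generated by the pairs $(x\otimes e,y\otimes e)$ with $(x,y)\in H$. In particular, $A^S$ is finitely presented whenever $A$ is.

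Let $B\cong W/\sigma$ be a finitely generated subact of a finitely presented right $T$-act $A$. Then $B^S$ is a finitely generated subact of $A^S$, so it is finitely presented, and $\sigma^S$ is finitely generated. Therefore $\sigma^S=\tau^S$ for some finitely generated congruence $\tau\subseteq\sigma$. If $(x,y)\in\sigma$, then $x\tau\otimes e=y\tau\otimes e$ in $(W/\tau)^S$, and injectivity gives $x\tau=y\tau$. Thus $\sigma=\tau$, and $B$ is finitely presented.
\end{proof}

For example, free inverse monoids of rank at least $2$ are not coherent \cite{GH}, and so they are left and right forbidden. Cancellative monoids behave in the opposite way.

\begin{thm}\label{thm:canc}
Every right cancellative monoid embeds into a right coherent, right cancellative monoid. The dual statement also holds.
\end{thm}

\begin{proof}
A right cancellative monoid $C$ acts faithfully by injections on $X=C\times\N$, via $(x,n)c=(xc,n)$. The monoid of all injective full transformations of $X$ is right cancellative, and it is right coherent by Theorem \ref{thm:rightpos}.
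\end{proof}

\section{Transformation monoids that are not right or left coherent}\label{sec:neg}

We now prove the converses of Theorems \ref{thm:rightpos} and \ref{thm:leftpos}. The first lemma is stated so that it also applies to partitions.

\begin{lemma}\label{lem:refl}
Let $M$ contain $G$, and be either a submonoid of $\PT_X$ or a regular submonoid of $\Pa_X$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item If $z\preceq a$ in $M$, then $\ker a\subseteq\ker z$.
\item Let $\alpha\in M$, and let $x_m,y_m$ $(m\in\Z)$ be distinct points with $(x_m,y_m)\in\ker\alpha$. Suppose that for each $n\in\N$ there is $z_n\in\alpha M$ such that $(x_k,x_l)\in\ker z_n$ if and only if $l\in\{k,n-k\}$. Then $M$ is right forbidden.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M$ is regular then $z\in aM$. In $\PT_X$, distinct points $x,y$ are $\ker a$-related exactly when $(x\ y)a=a$, and this equation passes to $z$.

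(ii) Let $g\colon x_m\mapsto x_{m+1}$ and $h\colon x_m\mapsto x_{-m}$ be the permutations fixing all other points, and put $a=\alpha$ and $b=h\alpha$. The permutation $hg^n\colon x_m\mapsto x_{n-m}$ preserves every class of $\ker z_n$. So $hg^nz_n=z_n$, and $g^nz_n=hz_n\in bM$. This gives (F1).

If $g^jz_n\preceq a$, then (i) shows that $(x_{m+j},y_m)\in\ker z_n$, and hence $(x_{m+j},x_m)\in\ker z_n$, for all $m$. This forces $j=0$. If $g^jz_n\preceq b$, then from $(x_{-m},y_m)\in\ker b$ we get $(x_{j-m},x_m)\in\ker z_n$ for all $m$. This forces $j=n$. Now apply Proposition \ref{prop:crit}.
\end{proof}

\begin{thm}\label{thm:rightneg}
Let $\Sy_X\leq M\leq\PT_X$. If some $\alpha\in M$ of infinite rank is not an injective full transformation, then $M$ is right forbidden.
\end{thm}

\begin{proof}
We may assume that $(y,y')\in\ker\alpha$ for some $y\neq y'$. For otherwise $\alpha$ is injective and undefined at exactly one point, and we replace it by $\alpha\pi\alpha$, where $\pi\in G$ moves that point into the image of $\alpha\pi$. In both cases below we leave infinitely many fibres unused, so that the required permutations exist.

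\step{Case 1: infinitely many fibres of $\alpha$ have at least two points.} Choose distinct such fibres indexed by $m\in\Z$, and points $x_m\neq y_m$ in the $m$th. Let $\pi_n\in G$ send $x_m\alpha$ to $x_m$ when $m\leq n-m$, and $x_{n-m}\alpha$ to $y_m$ when $m<n-m$. Then $z_n=\alpha\pi_n\alpha$ sends $x_k$ to $x_{\min(k,n-k)}\alpha$, and Lemma \ref{lem:refl} applies.

\step{Case 2: infinitely many fibres of $\alpha$ are singletons.} Choose distinct points $x_m,w_m$ ($m\in\Z$) that form singleton fibres, and let $T$ be the set of these points. After multiplying $\alpha$ on the right by a permutation, we may assume that $\alpha$ fixes $T$ pointwise and that $o=y\alpha$ is $y$ or $\infty$. The permutation $g\colon x_m\mapsto x_{m+1},\ w_m\mapsto w_{m+1}$, fixing all other points, then commutes with $\alpha$.

For $t\in T$ the map $\alpha_t=(t\ y')\alpha(t\ y')$ sends $t$ to $o$, and fixes $o$ and the rest of $T$. Put
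\[
a=(x_0\ y)\alpha,\qquad b=(w_0\ y)\alpha,\qquad z_n=\alpha\,\alpha_{x_0}\alpha_{w_n}.
\]
The map $z_n$ sends $y,y',x_0,w_n$ to $o$ and fixes the other points of $T$. Hence $z_n=(x_0\ y)z_n\in aM$. Since $g^nz_n\in\alpha M$, also $g^nz_n=(w_0\ y)g^nz_n\in bM$.

We have $(x_0,y')\in\ker a$ and $(w_0,y')\in\ker b$. By Lemma \ref{lem:refl}(i), $g^jz_n\preceq a$ implies $x_jz_n=o$, so $j=0$. Likewise $g^jz_n\preceq b$ implies $w_jz_n=o$, so $j=n$. Now apply Proposition \ref{prop:crit}.
\end{proof}

\begin{thm}\label{thm:leftneg}
Let $\Sy_X\leq M\leq\PT_X$. If $M$ is left coherent, then every element of $M$ of infinite rank is balanced.
\end{thm}

\begin{proof}
Let $N$ be the set of elements of $M$ of infinite rank. If a product of elements of $M$ lies in $N$, then so does each factor. Call a map \emph{repetitive} if infinitely many of its non-empty fibres have the same size.

\step{Step 1: no $\gamma\in N$ has defect $|X|$.} Suppose that $\gamma$ does. Choose distinct points $x_{n,k}$ ($n\in\N$, $k\in\Z$) such that $x_{n,k}\in\im\gamma$ exactly when $k=0$, and such that $W=\im\gamma\setminus\{x_{n,0}\mid n\in\N\}$ has size $\rank\gamma$. Let $g\colon x_{n,k}\mapsto x_{n,k+1}$ and $h\colon x_{n,k}\mapsto x_{n,k+n}$ be the permutations fixing all other points, and put $a=\gamma$ and $b=\gamma h$.

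The preimage under $\gamma$ of $W\cup\{x_{n,0}\}$ has a subset of size $\rank\gamma$ that meets $x_{n,0}\gamma^{-1}$ and has complement of size $|X|$. Let $\pi_n\in G$ map $\im\gamma$ onto this subset, and put $z_n=\gamma\pi_n\gamma\in Ma$. Then $x_{n,0}\in\im z_n\subseteq W\cup\{x_{n,0}\}$, so $z_ng^n=z_nh\in Mb$.

If $z$ lies below $a$ in the dual of $\preceq$, then $\im z\subseteq\im a$, as one sees by transposing points outside $\im a$. The same holds for $b$. Now $x_{n,j}\in\im z_ng^j$, and this point lies in $\im a$ only for $j=0$, and in $\im b$ only for $j=n$. By the dual of Proposition \ref{prop:crit}, $M$ is left forbidden, a contradiction.

\step{Step 2: every repetitive $\beta\in M$ is surjective. If all elements of $N$ are surjective, then $\beta$ has a type.} Let $Z$ be a countably infinite set of points whose fibres under $\beta$ have the same size $\kappa\geq1$, and let $y\in X\setminus Z$ be arbitrary. Identify $Z\cup\{y\}$ with $\Z\times\{0,1\}$, so that $y=(0,0)$. Let $\Gamma\leq G$ be generated by the shift $(i,j)\mapsto(i+1,j)$ and the transposition of $(0,0)$ and $(0,1)$. The stabiliser $\Gamma_y$ is an infinite elementary abelian $2$-group, so it is not finitely generated.

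The left congruence $\lambda=\{(u,v)\mid v\in u\Gamma\}$ is generated by two pairs. So $l(\beta\lambda)$ has a finite symmetric generating set of pairs $(u_i,v_i)$, where $v_i\beta=u_i\beta h_i$ with $h_i\in\Gamma$. Choose $k\in\Gamma_y$ outside the subgroup generated by those $h_i$ that fix $y$. Comparing sizes of fibres, $\beta k=k'\beta$ for some $k'\in G$, so $(1,k')\in l(\beta\lambda)$. Take a sequence from $1$ to $k'$ and multiply it on the right by $\beta$. We obtain indices $i_1,\dots,i_m$ with
\[
\beta h_{i_1}\cdots h_{i_j}\in M\beta\quad(1\leq j\leq m),\qquad \beta h_{i_1}\cdots h_{i_m}=\beta k.
\]
Since $Z\subseteq\im\beta$, the last equation gives $h_{i_1}\cdots h_{i_m}=k$. By the choice of $k$, some initial product $h=h_{i_1}\cdots h_{i_j}$ moves $y$. Write $\beta h=u\beta$ with $u\in N$.

As $yh^{-1}\in Z$, we have $y\in\im\beta h\subseteq\im\beta$. Thus $\beta$ is surjective. If $u$ is surjective, then each fibre of $\beta h=u\beta$ is at least as large as the fibre of $\beta$ over the same point. Applying this over $y$ and over $yh\in Z$ gives $|y\beta^{-1}|=\kappa$.

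\step{Step 3: if all elements of $N$ have finite defect, then no $\alpha\in M$ has infinitely many finite fibres of size at least $2$.} Suppose that $\Phi_1,\Phi_2,\dots$ are distinct such fibres. Let $H$ be a finite symmetric generating set for $l(\alpha)$, and let $C=\{u\in M\mid u\alpha=\alpha\}$ be the class of $1$. Each $u\in C$ satisfies $\Phi_iu^{-1}=\Phi_i$ and has finite defect, so it permutes $\Phi_i$ for all but finitely many $i$. Write $u\approx v$ if $u$ and $v$ agree on all but finitely many $\Phi_i$.

Let $(c,d)\in H$, and suppose that $tc,t'c\in C$ and $tc\approx t'c$. Since $t$ has finite defect, for all large $i$ we have $\Phi_ic^{-1}\subseteq\im t$, and hence $\Phi_ic^{-1}=\Phi_it$. For all large $i$ the map $tc$ is injective on $\Phi_i$, and so $c$ is injective on $\Phi_ic^{-1}$. Both $t$ and $t'$ map $\Phi_i$ into $\Phi_ic^{-1}$. It follows that $t\approx t'$, and so $td\approx t'd$.

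Thus the last term of an $H$-sequence starting at $1$ is determined, up to $\approx$, by the list of pairs used. So $C$ has countably many $\approx$-classes. But $C$ contains the product of the symmetric groups on the $\Phi_i$, which has uncountably many.

\step{Step 4: every $\alpha\in N$ has a type.} If $X$ is countable, Steps 1 and 3 show that each element of $N$ has infinitely many singleton fibres or infinitely many infinite fibres. So each is repetitive, and both parts of Step 2 apply.

Let $X$ be uncountable, and suppose that some $\alpha\in N$ is not repetitive. By Step 1 it has rank $|X|$, so its fibres have $|X|$ different infinite sizes. List these in increasing order as $\kappa_0<\kappa_1<\cdots$, and choose $x_\xi$ with $|x_\xi\alpha^{-1}|=\kappa_\xi$. For $\xi<|X|$ we have $\xi\leq\kappa_\xi<|X|$. Put $\mu=\kappa_\omega$ and $\nu=\sup_{k<\omega}\kappa_{\mu+k}$, with ordinal sums in the subscripts. Then $\mu\leq\nu<\kappa_{\mu+\omega+1}$.

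Choose pairwise disjoint sets $W_n\subseteq\{x_\xi\mid\xi<\mu+\omega\}$ for $n<\omega$, such that $W_n$ has size $\kappa_n$ and contains infinitely many of the points $x_{\mu+k}$. Some $\pi\in G$ maps each $W_n$ onto $x_n\alpha^{-1}$. The fibre of $\beta=\alpha\pi\alpha$ over $x_n$ is $W_n\alpha^{-1}$, which has size $\nu$. So $\beta$ is repetitive. By Step 2 it is surjective, and hence so is $\alpha$.

We have now shown that all elements of $N$, repetitive or not, are surjective. By Step 2 all fibres of $\beta$ have size $\nu$. But they are at least as large as those of $\alpha$, one of which is larger than $\nu$. This contradiction shows that all elements of $N$ are repetitive, and Step 2 finishes the argument.

\step{Step 5: every $\alpha\in N$ is balanced.} Let $\alpha$ have type $(\kappa,\delta)$. By Step 3, $\kappa$ is $1$ or infinite. Suppose that $\kappa$ is infinite and $0<\delta<\kappa$. Define $H$ and $C$ as in Step 3; the class $C$ contains every permutation that preserves each fibre of $\alpha$. Consider a step from $tc$ to $td$ in an $H$-sequence starting at $1$. From $tc\alpha=\alpha$ and \eqref{eq:type} we get
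\[
\delta=\delta_{tc}+\kappa_t\kappa_c\delta.
\]
If $\delta$ is finite, then $tc$ is a full transformation and $c$ is injective. So $t$, and hence $td$, is determined by $tc$ and $(c,d)$. This makes $C$ countable, which it is not.

If $\delta$ is infinite, then $\kappa_c\leq\delta$. Fix $x\in\dom\alpha$. The point $xtc$ is defined, and together with $(c,d)$ it leaves at most $\delta$ possibilities for $xt$, and hence for $xtd$. By induction on the length of sequences, $|xC|\leq\delta$. But $xC$ contains a fibre of $\alpha$, of size $\kappa>\delta$. This contradiction completes the proof.
\end{proof}

\begin{rem}
Unlike in Theorem \ref{thm:rightneg}, the monoids excluded by Theorem \ref{thm:leftneg} need not be forbidden. The monoid of surjections in $\T_X$ is not left coherent. It is left cancellative, however, so it embeds into a left coherent monoid by Theorem \ref{thm:canc}.
\end{rem}

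\section{Partition monoids}\label{sec:part}

\begin{thm}\label{thm:part}
Let $\Sy_X\leq M\leq\Pa_X$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item If every element of $M$ of infinite rank is a permutation, then $M$ embeds into a coherent monoid.
\item If $M$ is regular and has an element of infinite rank that is not a permutation, then $M$ is left and right forbidden.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The monoid $\Pa_X$ acts on the right on the set of its $\Lg$-classes, and on the left on the set of its $\R$-classes. So it also acts on the right on sets $W$ of $\R$-classes, by $W\cdot\alpha=\{R\mid\alpha R\in W\}$. Let $Y$ be the disjoint union of these two right acts. By \ref{ss:part}, a partition of finite rank has only finitely many $\Lg$-classes and $\R$-classes below it. It therefore acts on $Y$ with finite rank.

Suppose that $\alpha$ and $\beta$ act on $Y$ in the same way. Acting on the class $L_1$ gives $\alpha\,\Lg\,\beta$. Since $R_1\in\{R_\alpha\}\cdot\alpha$, we also get $\alpha\,\R\,\beta$. So $\alpha$ and $\beta$ can differ only in how the upper and lower parts of their transversals are matched. For $x\in X$ let $\epsilon_x$ have $\{x,x'\}$ as its only non-singleton block. If $x$ lies in a transversal of $\alpha$, the lower part of that transversal is the lower part of the unique transversal of $\epsilon_x\alpha$. As $\epsilon_x\alpha\,\Lg\,\epsilon_x\beta$, the matchings agree, and $\alpha=\beta$.

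Hence $M$ embeds into the submonoid of $\T_Y$ consisting of the permutations and the maps of finite rank. This is coherent by Theorems \ref{thm:leftpos} and \ref{thm:rightpos}.

(ii) By symmetry it suffices to show that $M$ is right forbidden. Let $\alpha\in M$ be a non-unit of infinite rank, with $\alpha\beta\alpha=\alpha$. One of $\alpha\beta$ and $\beta\alpha$ is an idempotent $e\neq1$ of infinite rank. Let its transversals be $A_i\cup B_i'$ ($i\in I$), and pick $b_i\in B_i$.

We recall the structure of $e$ (compare \cite{DEE}). Call the classes of $\ker e\vee\coker e$ \emph{components}, and let $X_i$ be the component containing $B_i$. The block of $e^2$ containing $A_i$ has as its lower part the union of those $B_j'$ with $A_j\subseteq X_i$. Since $e^2=e$, we have $A_j\subseteq X_i$ if and only if $j=i$. In particular the $X_i$ are distinct.

\step{Case 1: infinitely many $A_i$ have at least two points.} Label some of the corresponding indices by $m\in\Z$, and choose $x_m\neq y_m$ in $A_m$. For each $m<n-m$, let $\pi_n\in G$ map $X_m\cup X_{n-m}$ onto itself, with $b_m\mapsto x_m$ and $b_{n-m}\mapsto y_m$. Let $\pi_n$ fix all remaining points. In the product $z_n=e\pi_ne$ the points $x_m$ and $x_{n-m}$ are connected, and no path leaves $X_m\cup X_{n-m}$. So Lemma \ref{lem:refl} applies with $\alpha=e$.

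\step{Case 2: the set $T=\{i\in I\mid |A_i|=1\}$ is infinite.} We show that $M$ contains a copy of $P$, which suffices by Corollary \ref{cor:PK}. Write $A_i=\{x_i\}$ for $i\in T$.

The monoid $e\Pa_Xe$ consists of the partitions that have each non-transversal block of $e$ as a block, and whose other blocks are unions of sets $A_i$ and $B_j'$. In a product of two such partitions, the middle copy of $X_i$ joins $B_i$ to $A_i$. So replacing $A_i$ by $i$ and $B_j'$ by $j'$ defines an isomorphism $\theta\colon e\Pa_Xe\to\Pa_I$. Put $N=(eMe)\theta$. If $\pi\in G$ moves only points $x_i$ with $i\in T$, then $\pi e\in eMe$. Hence $N$ contains every permutation of $I$ supported in $T$.

It is enough to find a permutation $\gamma\in N$ and an idempotent $\epsilon\in N$ such that the conjugates $\epsilon_k=\gamma^k\epsilon\gamma^{-k}$ commute and the products $\big(\prod_{k\in A}\epsilon_k\big)\gamma^m$ are distinct for distinct $(A,m)\in P$. These products then form a copy of $P$.

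Suppose first that there is some $o\in I\setminus T$. Take $t\in T$, and let $\pi$ be a permutation supported in $X_o\cup X_t$ that sends $b_o$ and $b_t$ into $A_o$. Then $\epsilon=(e\pi e)\theta$ is the identity outside $\{o,t\}$. Its remaining blocks are either $\{o,t,o',t'\}$, or $\{o,t,o'\}$ and $\{t'\}$. Let $\gamma$ be an infinite cycle in $T$ through $t$. The $\epsilon_k$ are commuting idempotents, and $\prod_{k\in A}\epsilon_k$ joins to $o$ precisely the upper points $t\gamma^{-k}$ with $k\in A$. So the required conditions hold.

Finally, suppose that $T=I$, and fix distinct $s,t\in I$. We choose $\pi\in G$ of finite support as follows. If some class of $\ker e$ has two points, let $\pi$ send $b_s$ and $b_t$ to them. If not, but some class of $\coker e$ has two points, let $\pi$ send these to $x_s$ and $x_t$. If neither happens, then $e$ is the identity map on a proper subset of $X$, and we let $\pi$ transpose $x_s$ with a point outside that subset.

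In each case $(e\pi e)\theta$ is not a permutation. It is the identity outside the finite set $E$ of those $i$ for which $X_i$ meets the support of $\pi$. So one of its powers is an idempotent $\epsilon\neq1$ supported in $E$. Choose a permutation $\gamma$ of $I$ for which the sets $E\gamma^k$ ($k\in\Z$) are pairwise disjoint. The $\epsilon_k$ then have disjoint supports, and the required conditions hold.
\end{proof}

We end with two matters that are not settled here. For partitions, Theorem \ref{thm:part} decides embeddability, and only in the regular case; we do not know exactly which monoids between $\Sy_X$ and $\Pa_X$ are themselves right coherent. For cancellative monoids, Theorem \ref{thm:canc} provides a right coherent overmonoid and a left coherent one, but these are in general different. Does every cancellative monoid embed into a monoid that is coherent on both sides?

\end{document}
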